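\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rproj}{\mathbf{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\oo}{\otimes}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Reduced resonance and the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprodu, Farkas, Raicu and Suciu proved that separable resonance is
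projectively reduced and has projectively disjoint components, and that
isotropic, projectively reduced resonance is separable. We give a short,
coordinate-free proof of this theorem, valid in every characteristic. The
first statement follows from the Jacobi identity and Nakayama's lemma, the
second from evaluating one linear functional. The asymptotic formula for the
Hilbert function of a separable Koszul module, and with it the Chen ranks
formula, comes out of the same argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

The resonance variety of a space records the pairs of degree one cohomology
classes whose cup product vanishes. It was introduced for hyperplane
arrangements by Falk \cite{Fa}, and Suciu \cite{Su} conjectured that it
determines the Chen ranks of an arrangement group in large degrees. Work of
Schenck--Suciu \cite{SS} and Cohen--Schenck \cite{CS} on this conjecture
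brought out the role of the scheme structure of the resonance. In \cite{AFRS},
Aprodu, Farkas, Raicu and Suciu related the reducedness of this scheme to a
condition of linear algebra, for an arbitrary Koszul module. The purpose of
this note is to give a simpler proof of their theorem.

We use the algebraic framework of Papadima--Suciu \cite{PS15}. Fix an
algebraically closed field $\kk$ of any characteristic, a finite-dimensional
$\kk$-vector space $V$ and a subspace $K\subseteq\bw^2V$, and put
$S\coloneqq\Sym(V)$. The \emph{Koszul module} $W(V,K)$ is the homology of
\[
K\oo S\xrightarrow{\ \delta_2\ }V\oo S(1)\xrightarrow{\ \delta_1\ }S(2),
\]
where $\delta_2(x\wedge y\oo f)=y\oo xf-x\oo yf$ and $\delta_1(x\oo f)=xf$.
Write $K^\perp\subseteq\bw^2V^\vee$ for the orthogonal of $K$. Away from the
origin, the support of $W(V,K)$ is the \emph{resonance variety}
\[
\RR(V,K)\coloneqq\bigl\{a\in V^\vee: 0\neq a\wedge b\in K^\perp
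\text{ for some }b\in V^\vee\bigr\}\cup\{0\}.
\]
The \emph{projective resonance scheme} is
$\Rproj(V,K)\coloneqq\Proj\bigl(S/\Ann W(V,K)\bigr)$.

\subsection{Separability and reducedness}
\label{intro:main}
Following \cite{AFRW,AFRS}, a subspace $\ol V^\vee\subseteq V^\vee$ is called
\emph{isotropic} if $\bw^2\ol V^\vee\subseteq K^\perp$, \emph{separable} if
\[
K^\perp\cap\bigl(\ol V^\vee\wedge V^\vee\bigr)\subseteq\bw^2\ol V^\vee,
\]
and \emph{strongly isotropic} if it is both. The resonance is said to have one
of these properties when each of its irreducible components is a linear
subspace with that property. The two results below are Theorems~1.1 and~1.2
of \cite{AFRS}, where they are stated in characteristic zero.

\begin{theorem}
\label{thm:main}
Assume that $\RR(V,K)$ is a finite union of linear subspaces of $V^\vee$.
\begin{enumerate}
\item\label{main1} If $\RR(V,K)$ is separable, then $\Rproj(V,K)$ is a reduced
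scheme whose irreducible components are pairwise disjoint.
\item\label{main2} If $\RR(V,K)$ is isotropic and $\Rproj(V,K)$ is reduced,
then $\RR(V,K)$ is separable.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:hilbert}
Assume that $\RR(V,K)$ is separable, with components
$\ol V_1^\vee,\dots,\ol V_k^\vee$, and let $\ol K_t$ be the image of $K$ in
$\bw^2\ol V_t$. For $q\gg0$, the natural map
\[
W_q(V,K)\longrightarrow\bigoplus_{t=1}^kW_q(\ol V_t,\ol K_t)
\]
is an isomorphism. In particular, the two sides have the same dimension.
\end{theorem}

As in \cite{AFRS}, we prove Theorem~\ref{thm:main} for one component at a
time, with no hypothesis on the others; see Theorems~\ref{thm:separable}
and~\ref{thm:isotropic}.

\subsection{Chen ranks}
\label{intro:chen}
Suppose that $\kk$ has characteristic zero and that $G$ is a finitely
generated $1$-formal group. Take $V=H_1(G,\kk)$, and let $K^\perp$ be the
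kernel of the cup product $\bw^2H^1(G,\kk)\to H^2(G,\kk)$. The Chen ranks of
$G$ then satisfy $\theta_q(G)=\dim W_{q-2}(V,K)$ for $q\ge2$, by
\cite{PS04,SW}. If the resonance is strongly isotropic, every $\ol K_t$ is
zero, and Theorem~\ref{thm:hilbert} becomes the formula
\[
\theta_q(G)=(q-1)\sum_{t=1}^k\binom{q+\dim\ol V_t-2}{q},\qquad q\gg0,
\]
of \cite[Theorem~A]{CS} and \cite[Corollary~1.4]{AFRS}. Aprodu, Farkas, Raicu
and Suciu have since shown that this formula holds for $q\ge\dim V-1$
\cite{AFRS25}, and that it applies to every arrangement group \cite{AFRS26}.
We neither use nor reprove these two results. A survey of the subject is given
in \cite{Far}.

\subsection{Relation to earlier proofs}
\label{intro:earlier}
For isotropic, projectively disjoint components, the equivalence between
separability and reducedness goes back, in different language, to
Cohen--Schenck \cite[Propositions~3.1 and~3.2]{CS}. They use a determinant in
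one direction, and a free resolution built from mapping cones in the other.
In \cite[\S\S2--4]{AFRS}, part~\eqref{main1} of Theorem~\ref{thm:main} is
obtained by constructing a basis of $K$ adapted to a component and computing
the stalks of the Koszul sheaf in local coordinates. Part~\eqref{main2} is
proved in \cite[\S5]{AFRS} by identifying that sheaf, near a general point of
the component, with a twisted cotangent sheaf, and then passing through several
exact sequences to a count of dimensions in the first infinitesimal
neighborhood of the point.

We keep from \cite{SS,CS,AFRS} the plan of comparing $W(V,K)$, after
localization, with the Koszul modules of the components. Nakayama's lemma is
already used for this purpose in \cite[Lemma~4.2]{AFRS}, and working to first
order is the idea behind the count in \cite[\S5]{AFRS}. Our bracket notation
reflects the description of the Koszul module as the infinitesimal Alexander
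invariant of a quadratic Lie algebra, due to Papadima--Suciu \cite{PS04}.

The simplification has two sources. Let $U\subseteq V$ be the space of linear
equations of a component. For part~\eqref{main1}, separability gives
$[U,V]=[U,U]$, and the Jacobi identity turns this directly into the hypothesis
of Nakayama's lemma, with no bases and no presentation of the stalks. For
part~\eqref{main2}, a $2$-form violating separability defines a functional
which shows that $U$ does not annihilate $W(V,K)$, even generically along the
component. The local structure of the module never has to be determined.

\section{Koszul modules and linear subspaces}
\label{sect:prelim}

Throughout, we write $W=W(V,K)$ and $I=\Ann W$. We let $\m\subseteq S$ be the
ideal generated by $V$, and we set $\PP=\Proj S$.

\subsection{Brackets}
\label{subsec:brackets}
For $x,y\in V$, let $[x,y]\in W_0$ be the class of
$\delta_2(x\wedge y)=y\oo x-x\oo y$. Since the Koszul complex is exact, $W$ is
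the quotient of $\bw^2V\oo S$ by $K\oo S$ and by the \emph{Jacobi relations}
\begin{equation}
\label{eq:jacobi}
z\,[x,y]=x\,[z,y]-y\,[z,x],\qquad x,y,z\in V.
\end{equation}
For subspaces $X,Y\subseteq V$, we denote by $[X,Y]$ the $\kk$-span of the
brackets $[x,y]$ with $x\in X$ and $y\in Y$. In particular, $W=S\cdot[V,V]$.

\subsection{Components of the resonance}
\label{subsec:components}
The description of the support of $W$ given in the Introduction is
\cite[Lemma~2.4]{PS15}. It holds because the fiber of $W$ at $0\ne a\in V^\vee$
is the cokernel of the contraction $K\to\ker(a)$, whose dual is
$\{b\in V^\vee:a\wedge b\in K^\perp\}/\kk a$.

If $\RR(V,K)=\{0\}$, then $W$ has finite length and both theorems are trivial.
We exclude this case from now on. Every component of $\RR(V,K)$ then has
dimension at least $2$. Indeed, choose $a\neq0$ lying on that component and on
no other, and choose $b$ with $0\ne a\wedge b\in K^\perp$. The plane spanned
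by $a$ and $b$ lies in $\RR(V,K)$, hence in the unique component through $a$.

\subsection{Isotropic and separable subspaces}
\label{subsec:subspaces}
Given a subspace $\ol V^\vee\subseteq V^\vee$, we set
\[
U\coloneqq\ker\bigl\{V\to\ol V\bigr\},\qquad \p\coloneqq U\cdot S,\qquad
\ol S\coloneqq S/\p=\Sym(\ol V),\qquad \ol\PP\coloneqq\Proj\ol S,
\]
and we write $\ol f$ for the image in $\ol S$ of $f\in S$. We view elements of
$\bw^2V^\vee$ as alternating forms on $V$. Then $\bw^2\ol V^\vee$ is the
orthogonal of $U\wedge V$, while $\ol V^\vee\wedge V^\vee$ is the orthogonal
of $\bw^2U$. Taking orthogonals in the definitions, we obtain
\begin{align}
\ol V^\vee\text{ is isotropic}&\iff K\subseteq U\wedge V,\label{eq:iso}\\
\ol V^\vee\text{ is separable}&\iff U\wedge V\subseteq K+\bw^2U.\label{eq:sep}
\end{align}

\section{Separable components}
\label{sect:separable}

In this section we prove Theorem~\ref{thm:main}, part~\eqref{main1}, and
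Theorem~\ref{thm:hilbert}. Both rest on the following property of the submodule
\[
N\coloneqq S\cdot[U,V]\subseteq W
\]
attached to a subspace $\ol V^\vee\subseteq V^\vee$.

\begin{proposition}
\label{prop:key}
We have $\p W\subseteq N$. If $\ol V^\vee$ is separable, then $N_\q=0$ for
every $\q\in\ol\PP$.
\end{proposition}

\begin{proof}
The Jacobi relation \eqref{eq:jacobi} gives the two inclusions
\begin{equation}
\label{eq:two}
U\cdot[V,V]\subseteq V\cdot[U,V]\qquad\text{and}\qquad
V\cdot[U,U]\subseteq U\cdot[U,V].
\end{equation}
The first shows that $\p W\subseteq N$. If $\ol V^\vee$ is separable, then
$[U,U]=[U,V]$ by \eqref{eq:sep}, so the second shows that $\m N\subseteq\p N$.
A prime $\q\in\ol\PP$ contains $\p$ but not $\m$. Therefore
$N_\q=\m N_\q\subseteq\q N_\q$, and $N_\q=0$ by Nakayama's lemma.
\end{proof}

\subsection{The scheme structure along a separable component}
Applied to each component in turn, the next result gives
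Theorem~\ref{thm:main}, part~\eqref{main1}.

\begin{theorem}
\label{thm:separable}
If $\ol V^\vee$ is a separable component of $\RR(V,K)$, then the subschemes
$\Rproj(V,K)$ and $\ol\PP$ of $\PP$ coincide in a neighborhood of $\ol\PP$. In
particular, $\Rproj(V,K)$ is reduced at every point of $\ol\PP$, and no other
component meets $\ol\PP$.
\end{theorem}

\begin{proof}
Since $\ol V^\vee$ lies in the support of $W$, we have $I\subseteq\p$. For
$\q\in\ol\PP$, Proposition~\ref{prop:key} gives $\p W_\q=0$. As $W$ is finitely
generated, this means that $\p_\q\subseteq\Ann(W_\q)=I_\q$. Thus the support
of $\p/I$ in $\PP$ is a closed set disjoint from $\ol\PP$, and the two
subschemes agree on its complement.
\end{proof}

\subsection{Decomposition in large degrees}
Let $\ol K$ denote the image of $K$ in $\bw^2\ol V$.

\begin{lemma}
\label{lem:quotient}
The projection $V\to\ol V$ induces an isomorphism $W/N\cong W(\ol V,\ol K)$.
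\end{lemma}

\begin{proof}
We have $\p W\subseteq N$ and $\bw^2V/(U\wedge V)=\bw^2\ol V$. By
\S\ref{subsec:brackets}, the module $W/N$ is therefore the quotient of
$\bw^2\ol V\oo\ol S$ by the images of $K\oo S$ and of the Jacobi relations.
These images are exactly the defining relations of $W(\ol V,\ol K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $N_t$ and $\ol\PP_t$ be attached to $\ol V_t^\vee$ as above. By
Lemma~\ref{lem:quotient}, the map in question is the degree $q$ part of
$\Pi\colon W\to\bigoplus_tW/N_t$, and the support of $W/N_t$ in $\PP$ lies in
$\ol\PP_t$. Let $\q\in\PP$. If $\q$ lies on no $\ol\PP_t$, then both sides
vanish at $\q$. Otherwise $\q$ lies on exactly one $\ol\PP_t$, by
Theorem~\ref{thm:separable}, and $\Pi_\q$ is the map $W_\q\to(W/N_t)_\q$, which
is bijective by Proposition~\ref{prop:key}. Hence the kernel and the cokernel
of $\Pi$ are finitely generated graded modules with empty support in $\PP$, so
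they vanish in large degrees.
\end{proof}

\section{Isotropic components}
\label{sect:isotropic}

We now turn to the converse. Theorem~\ref{thm:main}, part~\eqref{main2},
follows by applying the next statement to each component.

\begin{theorem}
\label{thm:isotropic}
For an isotropic component $\ol V^\vee$ of $\RR(V,K)$, the following
conditions are equivalent:
\begin{enumerate}
\item\label{i1} $\Rproj(V,K)$ is reduced at every point of $\ol\PP$.
\item\label{i2} $\Rproj(V,K)$ is reduced at the generic point of $\ol\PP$.
\item\label{i3} $\ol V^\vee$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:separable} gives \eqref{i3}$\Rightarrow$\eqref{i1}, and
\eqref{i1}$\Rightarrow$\eqref{i2} is trivial. Assume \eqref{i2}. Since $\p$ is
a minimal prime of $I$, this says that $I_\p=\p_\p$, so there exists
$g\in S\setminus\p$ with $g\p W=0$. Let $\omega$ be an alternating form on $V$
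that vanishes on $K+\bw^2U$. By \eqref{eq:sep}, we must show that
$\omega(u,x)=0$ for all $u\in U$ and $x\in V\setminus U$.

As $\omega$ vanishes on $\bw^2U$, it induces a pairing $\ol V\oo U\to\kk$,
given by $\ol x\oo u\mapsto\omega(u,x)$. Using first the projection
$V\to\ol V$ and then this pairing, we define an $S$-linear map on a submodule
of $V\oo S$,
\[
\lambda\colon\ U\oo S+V\oo\p\ \longrightarrow\ \ol V\oo\p/\p^2
=\ol V\oo U\oo\ol S\ \longrightarrow\ \ol S.
\]
Explicitly, for $u\in U$, $x\in V$ and $f\in S$,
\[
\lambda(u\oo f)=0\qquad\text{and}\qquad\lambda(x\oo uf)=\omega(u,x)\,\ol f.
\]
In particular, $\lambda$ sends $\delta_2(u\wedge x)=x\oo u-u\oo x$ to
$\omega(u,x)$, that is, $\lambda\circ\delta_2=\omega$ on $U\wedge V$. Now
$K\subseteq U\wedge V$ by \eqref{eq:iso}, and $\omega$ vanishes on $K$. Hence
$\lambda$ is defined and vanishes on $\delta_2(K\oo S)$.

Let $u\in U$ and $x\in V\setminus U$. Since $\dim\ol V\geq2$ by
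\S\ref{subsec:components}, we may choose $y\in V$ such that $\ol x$ and
$\ol y$ are linearly independent. The relation $gu\,[x,y]=0$ says that
$y\oo gux-x\oo guy$ belongs to $\delta_2(K\oo S)$. Applying $\lambda$, we get
\[
\ol g\cdot\bigl(\omega(u,y)\,\ol x-\omega(u,x)\,\ol y\bigr)=0.
\]
The ring $\ol S$ is a domain and $\ol g\ne0$, so $\omega(u,x)=0$.
\end{proof}

This completes the proofs. Isotropy cannot be omitted from
Theorem~\ref{thm:isotropic}, as is shown in \cite[Example~8.6]{AFRS} by a
resonance scheme with two intersecting components. The same bracket calculus
shows that it cannot be omitted even when there is only one component.

\begin{example}
\label{ex:nonisotropic}
Let $V$ have basis $x_1,\dots,x_4,u_1,\dots,u_4$, let $U$ be the span of the
$u_i$, and let $K$ be spanned by $\bw^2U$ and the elements
\[
x_1\wedge x_2+x_3\wedge x_4,\qquad u_i\wedge x_j,\qquad
u_i\wedge x_i-u_j\wedge x_j\qquad(i\ne j).
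\]
Since $u_1\wedge x_1\notin K=K+\bw^2U$, the subspace $\ol V^\vee=U^\perp$ is
not separable. The space $[U,V]$ is spanned by $w=[u_1,x_1]$. Multiplying the
relation $[x_1,x_2]+[x_3,x_4]=0$ by $u_1,\dots,u_4$ and using
\eqref{eq:jacobi}, we find that $x_jw=0$ for all $j$. Likewise
$u_jw=x_i\,[u_i,u_j]=0$, where $i\neq j$. Thus $V\cdot[U,V]=0$, and
$\p\subseteq I$ by \eqref{eq:two}. On the other hand, the quotient
$W(\ol V,\ol K)$ of $W$ has rank $2$ over $\ol S$, because $\dim\ol V=4$ and
$\dim\ol K=1$. Hence $I=\p$, and $\Rproj(V,K)=\ol\PP$ is a reduced projective
$3$-space.
\end{example}

\end{document}
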